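# The optimal spectral gap for weakly controlled nonselfadjoint harmonic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P=\hat H+\delta\hat V+ih\hat A$, where $\hat H$ is a semiclassical harmonic oscillator and $A\ge0$. Under a weak control condition, Arnaiz and Rivière proved that the eigenvalues $\alpha+ih\beta$ near energy $1$ satisfy $\beta/\delta\to\infty$ when $\delta\gg h^2$. Under the same condition we prove that $\beta\gtrsim\min\{1,\ \delta^2/h^2,\ \delta L(h)\}$, with a resolvent bound in the whole gap. Here $L(h)$ is any multiple of $\log(1/h)$ for smooth symbols, and $L(h)=h^{-1/s}$ for Gevrey-$s$ symbols. We show that the three terms, the form of the resolvent bound and the threshold $\delta\sim h^2$ are optimal. For analytic symbols we also remove the Diophantine assumption of Arnaiz and Rivière.

## 1. Introduction

### 1.1. Setting

Fix $\omega\in(0,\infty)^d$. For $z=(x,\xi)\in\mathbb R^{2d}$ let
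$$H(z)=\tfrac12\sum_j\omega_j(x_j^2+\xi_j^2),\qquad \Sigma=H^{-1}(1).$$
We write $\hat b=\operatorname{Op}(b)$ for the semiclassical Weyl quantization of $b$ and $\phi^b_t$ for its Hamiltonian flow. We set
$$\langle b\rangle=\lim_{T\to\infty}\frac1T\int_0^Tb\circ\phi_t^H\,dt,$$
and call $b$ *invariant* if $b=\langle b\rangle$.

Let $|b|_n$ be the supremum of $\|\partial_{v_1}\cdots\partial_{v_n}b\|_\infty$ over unit vectors $v_j$. Let $\mathcal G^\infty$ be the Fréchet space of functions with all $|b|_n$ finite. For $1\le s<\infty$, let $\mathcal G^s_\rho$ be the Banach space with norm $\sup_n|b|_n/(\rho^nn!^s)$, and let $\mathcal G^s=\bigcup_{\rho>0}\mathcal G^s_\rho$. A subset of $\mathcal G^s$ is *bounded* if it is bounded in some $\mathcal G^s_\rho$. The class $\mathcal G^1$ consists of analytic symbols.

For real $A,V\in\mathcal G^s$ we study
$$P=\hat H+\delta\hat V+ih\hat A,\qquad \lambda=\alpha+ih\beta\quad(\alpha,\beta\in\mathbb R).$$
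The operator $P$ has domain $D(\hat H)$ and compact resolvent. The weak geometric control condition is:

**(WGC)** $\langle A\rangle\ge0$ on $\Sigma$, and for each $z\in\Sigma$ there is $t\geq0$ with $\langle A\rangle(\phi_t^{\langle V\rangle}z)>0$.

### 1.2. Previous results

To my knowledge, the best gaps known for $P$ under (WGC) are those of Arnaiz and Rivière [AR]. They hold as $h,\delta\to0$ and $\alpha\to1$.

* **[AR, Theorem 1].** Let $A,V\in\mathcal G^\infty$ and $A\geq0$. For every $R$ there is $C_R$ such that $\|(P-\lambda)^{-1}\|\le C_R/(h\delta)$ if $\delta\ge C_Rh^2$ and $\beta\le R\delta$.
* **[AR, Theorem 2]**, which extends work of Asch and Lebeau [AL]. Let $A,V$ belong to a certain subclass of $\mathcal G^1$, with $\langle A\rangle\ge 0$. Let $\omega$ be partially Diophantine and $\delta=h$. Then eigenvalues satisfy $\liminf\beta>0$. No resolvent bound is obtained.

Arnaiz [A] later constructed quasimodes with $\beta\lesssim(h\log\frac1h)^{2/3}$, for $\delta=h$ and under Diophantine and finite-type assumptions.

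There are related results for an operator with a fixed principal symbol, at a nontrapping boundary point of the range of that symbol. Dencker, Sjöstrand and Zworski [DSZ] obtained an eigenvalue-free disc of radius $Mh\log\frac1h$ in the smooth case, and of fixed radius in the analytic case. Xiong [X] obtained the radius $ch^{1-1/s}$ in the Gevrey case; see [X] also for Rouleux's optimal results on resonances. These results correspond formally to the single value $\delta=h$, after an exact averaging along $\phi^H$. Such an averaging is not available for general $\omega$.

### 1.3. New results

Put
$$\Gamma=\min\Big\{\frac{\delta^2}{h^2},\ \delta L(h)\Big\},\qquad L(h)=\begin{cases}h^{-1/s},&1\le s<\infty,\\ M\log(1/h),&s=\infty.\end{cases}$$
Here $M>0$ is arbitrary, and **only $h_0$ below depends on $M$**. Put also
$$\mu_h=\inf\operatorname{Spec}\hat A,\qquad A_-=\min_\Sigma\langle A\rangle,\qquad A_*=\sup_{T>0}\ \min_\Sigma\frac1T\int_0^T\langle A\rangle\circ\phi_t^{\langle V\rangle}\,dt .$$

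The main estimate needs no sign condition on $A$ and no arithmetic condition on $\omega$.

**Theorem 1.** *Let $1\le s\le\infty$, let $A,V\in\mathcal G^s$ be real, and let $a<A_*$. There are $c,C>0$ with the following properties.*

*(a) There are $\eta,h_0>0$ such that, for $0<h\le h_0$, $0<\delta\le\eta$, $|\alpha-1|\le\eta$ and $0<\gamma\le\min\{1,c\Gamma\}$,*
$$\beta\le\gamma a+(1-\gamma)\mu_h\quad\Longrightarrow\quad\|(P-\lambda)^{-1}\|\le\frac{C}{h\gamma}\,e^{C\gamma/\delta}.$$

*(b) Given $\gamma_0\in(0,1]$, the same holds for $\gamma\geq\gamma_0$ with $A_-$ in place of $\mu_h$. Now $\eta$ and $h_0$ depend on $\gamma_0$.*

**Corollary 2.** *Assume (WGC). There are $c,C>0$ such that the following hold when $h$, $\delta$ and $|\alpha-1|$ are small enough.*

*(i) If $A\geq0$ and $\delta\ge Ch^2$, then*
$$\beta\le c\min\Big\{1,\frac{\delta^2}{h^2},\delta L(h)\Big\}\quad\Longrightarrow\quad\|(P-\lambda)^{-1}\|\le\frac C{h\delta}\,e^{C\max(\beta,0)/\delta}.\tag{1}$$

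*(ii) If $\hat A\ge0$, for instance if $A=A(x)\geq0$, then no lower bound on $\delta>0$ is needed. The prefactor in (1) becomes $C/(h\min\{\delta,\delta^2/h^2\})$.*

*(iii) Without a sign condition on $A$, fix $\kappa\in(0,1]$; the required smallness now depends on $\kappa$. If $\Gamma\ge\kappa$ and $\beta\le c\kappa$, then $\|(P-\lambda)^{-1}\|\le C(\kappa h)^{-1}e^{C/\delta}$.*

*(iv) If $h,\delta\to0$ and $\Gamma\to\infty$, then eigenvalues with $\alpha\to1$ satisfy $\liminf\beta\ge A_*>0$.*

Part (i) contains [AR, Theorem 1]. Under the same hypotheses it enlarges the gap from $R\delta$ to $M\delta\log\frac1h$, for every $M$, whenever $h^2\log\frac1h\ll\delta\ll1/\log\frac1h$. For $\delta\gtrsim1/\log\frac1h$ it gives a gap of order one with merely smooth symbols. For Gevrey-$s$ symbols and $\delta=h^p$, $0<p<2$, it gives
$$\beta\gtrsim h^{\max\{0,\ p-1/s,\ 2p-2\}}.$$
Part (iii), with $s=1$ and $\delta=h$, gives [AR, Theorem 2] for every $\omega$, together with a resolvent bound.

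The next two theorems show that (1) is optimal.

**Theorem 3.** *Let $d=2$ and $\omega=(1,1)$. In each case below there are real invariant symbols $A\geq0$ and $V$ satisfying (WGC), and numbers $\alpha_h\to1$, with the following property. For all small $h$ and all $0<\delta<h$, the operator $P$ has an eigenvalue $\alpha_h+ih\beta$ obeying the stated bound.*

*(a) For any given $s>1$: $A,V\in\mathcal G^s$ and $\beta\le C\delta^2/h^2-h^2$.*

*(b) For any given integer $m\geq1$: $A,V\in\mathcal G^1$ and $\beta\le C(\delta^2/h^2+h^{2m/(m+1)})$.*

In (a), $P$ has eigenvalues in the lower half-plane when $\delta/h^2$ is small. So the condition $\delta\ge Ch^2$ in Corollary 2(i) cannot be removed.

**Theorem 4.** *Let $1<s\le\infty$. Let $A\in\mathcal G^s$ be invariant, nonnegative, and zero near some point of $\Sigma$. Let $X$ be the space of real invariant symbols in $\mathcal G^s_\rho$, or in $\mathcal G^\infty$ if $s=\infty$. Fix $R>0$ and let $\mathcal U=\{V\in X:|V|_1<R\}$. There are $c,C>0$ with the following properties.*

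*(a) Let $V\in\mathcal U$. For all small $h$, all $h^2\le\delta\le1$ and all $B\geq0$, there is $\lambda$ with $\alpha=1+O(h^{1/3}+\delta)$, $\beta\le B$ and*
$$\|(P-\lambda)^{-1}\|\ge\frac{c}{h\delta}e^{cB/\delta}.$$
*The norm is understood to be infinite at an eigenvalue.*

*(b) Fix sequences $h_n,\delta_n\to0$ with $\delta_n\ge h_n^2$, and $\ell_n\to\infty$. For every $V$ in a dense $G_\delta$ subset of $\mathcal U$, there are infinitely many $n$ for which $P$ has an eigenvalue with $\alpha=1+O(h_n^{1/3}+\delta_n)$ and*
$$\beta\le C\delta_nh_n^{-1/s}\quad(s<\infty),\qquad\qquad\beta\le\ell_n\delta_n\log(1/h_n)\quad(s=\infty).$$

*For $d=2$, $\omega=(1,1)$ and suitable $A,\rho,R$, condition (WGC) holds on a nonempty open subset of $\mathcal U$.*

Every eigenvalue satisfies $\beta\le\|\hat A\|$, so the term $1$ in (1) is also needed. Hence for $s>1$ none of the three terms can be improved under the stated hypotheses. For $s=1$ the gap is $c\min\{1,\delta^2/h^2\}$. It is optimal for $\delta\geq h^{2-\epsilon}$, for each $\epsilon>0$, and I make no optimality claim for analytic symbols closer to $\delta=h^2$.

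### 1.4. Methods and credit

Conjugation by the exponential of an escape function is classical; see [DSZ]. Weights that average the damping come from [S], and a second average along $\phi^{\langle V\rangle}$ is used in [AL, AR]. Two points drive our proof.

1. We use one weight, built from finite-time averages, so no small denominators occur.
2. We expand the conjugated operator in operator norm. The first-order change in the damping term is selfadjoint, so it drops out of the imaginary part. This lets us treat $\delta\ll h$, and it produces the scale $\delta^2/h^2$.

Theorem 3 uses an imaginary gauge transformation, as in [HN]. Theorem 4 combines the Plancherel proof of the Gearhart–Prüss theorem [HS] with the propagation of a coherent state, as in [L]. It then uses the standard fact that a small finite-rank perturbation turns a quasimode into an eigenvector.

We use the standard Weyl calculus [Z], including Egorov's theorem and the functional calculus. In particular:

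* $\|\hat b\|\le C\max_{n\le n_d}|b|_n$, where $n_d$ depends only on $d$ (Calderón–Vaillancourt).
* $\frac ih[\hat f,\hat b]=\operatorname{Op}\{f,b\}+O(h)$, with no error if $f$ is a polynomial of degree at most two. Here $\{f,b\}$ is the derivative of $b$ along $\phi^f$.
* If $0\le b\in\mathcal G^\infty$, then $\hat b\geq-Ch^2$ (Fefferman–Phong).

These estimates are uniform on bounded subsets of $\mathcal G^\infty$.

## 2. Conjugation by a large weight

In this section $b$ and $g$ range over a bounded subset of $\mathcal G^s$, and $G=e^{-H}g$. All constants are uniform in $b$ and $g$. We write $\operatorname{ad}Y=[\hat G,Y]$.

**Lemma 5.** *We have $\|\operatorname{ad}^k\hat b\|\le C_kh^k$ for all $k$. If $s<\infty$, we can take $C_k=C_*^{k+1}k!^s$ for some constant $C_*$.*

*Proof.* Write $G(z)=\int e^{iw\cdot z}\nu(w)\,dw$ and $m_j=\int|w|^j|\nu(w)|\,dw$. Let $J(w_1,w_2)=(w_2,-w_1)$ on $\mathbb R^d\times\mathbb R^d$. The commutator of $\operatorname{Op}(e^{iw\cdot z})$ with $\hat b$ has the exact symbol
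$$e^{iw\cdot z}\big(b(z+\tfrac h2Jw)-b(z-\tfrac h2Jw)\big).$$
Hence $\operatorname{ad}\hat b=h\operatorname{Op}(Db)$, where
$$Db(z)=\int\!\!\int_{-1/2}^{1/2}e^{iw\cdot z}(Jw\cdot\nabla b)(z+thJw)\,dt\ \nu(w)\,dw .$$
Leibniz' rule gives
$$|Db|_n\le\sum_{j=0}^n\binom nj\,m_{j+1}\,|b|_{n-j+1}.\tag{2}$$
Since $G$ is bounded in the Schwartz space, each $m_j$ is bounded. So (2) and Calderón–Vaillancourt prove the first claim.

Now let $s<\infty$. Cauchy's estimates for $e^{-H}$ and Leibniz' rule give $\|\partial_v^jG\|_{L^1}\le C^{j+1}j!^s$ for unit vectors $v$. Thus $|w|^j|\nu(w)|\le C^{j+1}j!^s$. Using this for $j$ and $j+2d+1$, we find $C_0,\rho$ such that
$$m_j\le C_0\rho^jj!^s,\qquad|b|_n\le C_0(2\rho)^nn!^s.$$
Set $K=C_0\rho\sum_{j\geq0}(j+1)^s2^{-j}$. We claim that
$$|D^kb|_n\le C_0K^k(2\rho)^{n+k}(n+k)!^s\quad\text{for all }n,k.\tag{3}$$
This holds for $k=0$. Assume it for $k$, and put $N=n+k+1$. For $j\le n$ we have $\binom nj\le\binom Nj^s$, so $\binom nj\,j!^s(N-j)!^s\le N!^s$. Applying (2) to $D^kb$ therefore gives
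$$|D^{k+1}b|_n\le C_0K^k(2\rho)^NN!^s\cdot C_0\rho\sum_j(j+1)^s2^{-j}.$$
This proves (3). We conclude by Calderón–Vaillancourt and the inequality $(n+k)!\le2^{n+k}n!\,k!$. ∎

**Lemma 6.** *There are $c_0,C>0$ such that, for $h\le h_0$ and $0\le\tau\le c_0L(h)$,*
$$\big\|e^{\tau\hat G}\,\hat b\,e^{-\tau\hat G}-\hat b-\tau[\hat G,\hat b]\big\|\le Ch^2\tau^2 .$$

*Proof.* Let $\|\hat G\|\le g_0$ and $t_k=\tau^k\|\operatorname{ad}^k\hat b\|/k!$. By Taylor's formula, for any $N\geq3$ the left side is at most
$$\sum_{k=2}^{N-1}t_k+e^{2g_0\tau}t_N.\tag{4}$$

If $s=\infty$, take $c_0=1$ and a fixed $N\geq2g_0M+3$. Then $t_k\le C_k(h\tau)^k$ and $e^{2g_0\tau}\le h^{-2g_0M}$. So (4) is at most $(C_2+o(1))h^2\tau^2$ as $h\to0$.

If $s<\infty$, take $N=2+\lceil h^{-1/s}\rceil\le4h^{-1/s}$. For $2\le k\le N$ we have $k!\le2N^{k-2}$, so
$$t_k\le2^{s-1}C_*^3h^2\tau^2\,(C_*h\tau N^{s-1})^{k-2}\le2^{s-1}C_*^3h^2\tau^2\,(4^{s-1}C_*c_0)^{k-2}.$$
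Choose $c_0$ with $4^{s-1}C_*c_0\le e^{-1}$ and $2g_0c_0\le1$. Then $t_k\le Ch^2\tau^2e^{-(k-2)}$ and $e^{2g_0\tau}\le e^{N-2}$. So (4) is $O(h^2\tau^2)$. ∎

## 3. Proofs of Theorem 1 and Corollary 2

The closure of $\{\phi_t^H\}$ is a compact torus of orthogonal symplectic matrices, and $\langle\cdot\rangle$ is the Haar average over this torus. By Kronecker's theorem, the time averages of a continuous function converge to its Haar average uniformly on $\Sigma$.

Fix $\epsilon>0$ with $a+6\epsilon<A_*$. We shall use twice the following identity, obtained by integrating by parts:
$$\Big\{p,\ \frac1T\int_0^T(T-t)\,f\circ\phi^p_t\,dt\Big\}=\frac1T\int_0^Tf\circ\phi_t^p\,dt-f.\tag{5}$$

### Step 1. An analytic escape function for the slow flow

Apply (5) with $p=\langle V\rangle$, $f=\langle A\rangle$ and a suitable $T$. Since $\phi^{\langle V\rangle}$ commutes with the torus, we obtain a smooth real invariant function $g$ with
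$$\langle A\rangle+\{\langle V\rangle,g\}>a+6\epsilon\quad\text{on }\Sigma.$$
Approximate $e^{2H}g$ in $C^1(\{H\le2\})$ by a real polynomial $p_0$, and put $G_0=e^{-2H}\langle p_0\rangle$. Averaging preserves polynomials and does not increase this $C^1$ norm. So $G_0$ is invariant, $e^HG_0\in\mathcal G^1$, and for a close enough approximation
$$\big\langle A+\{V,G_0\}\big\rangle=\langle A\rangle+\{\langle V\rangle,G_0\}\geq a+5\epsilon\quad\text{on }\Sigma.\tag{6}$$

### Step 2. A corrector for the fast flow

In case (a), set $\theta=\theta_0=1$. In case (b), set $\theta=1/\gamma$ and $\theta_0=1/\gamma_0$. In both cases $1\le\theta\le\theta_0$ and $\gamma\theta\le1$, and the hypothesis on $\beta$ reads
$$\beta\le(1-\gamma\theta)\mu_h+\gamma a_\theta,\qquad\text{where } a_\theta=a+(\theta-1)A_-.\tag{7}$$

Let $f=\theta A+\{V,G_0\}$ and $f_T=\frac1T\int_0^Tf\circ\phi_t^H\,dt$. By (6), we can fix $T=T(\theta_0)$ so that $f_T\ge a_\theta+4\epsilon$ on $\Sigma$ for all $\theta\in[1,\theta_0]$. Define
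$$F=\frac{e^{1-H}}T\int_0^T(T-t)\,f\circ\phi_t^H\,dt,\qquad q=f+\{H,F\}.$$
By (5), $q=f+e^{1-H}(f_T-f)$. Hence
$$q\geq a_\theta+4\epsilon\quad\text{on }\Sigma.\tag{8}$$

Now set
$$G=G_0+\delta F,\qquad\tau=\gamma/\delta,\qquad b=\tau\{H,G\}=\gamma e^{1-H}(f_T-f).$$
Since $b=\gamma(q-f)$, we have
$$A+b+\gamma\{V,G\}=(1-\gamma\theta)A+\gamma q+\gamma\delta\{V,F\}.\tag{9}$$

We require $\eta\theta_0T\le1$. Since also $\gamma\theta\le1$, the functions $e^HG$ and $b$ then lie in a bounded subset of $\mathcal G^s$ that is **independent of $\theta_0$ and $T$**. Below, $C$ denotes constants independent of $\theta_0$ and $T$, while $C'$ may depend on them.

### Step 3. The conjugated operator

Let $c\le\min\{1,c_0\}$, with $c_0$ from Lemma 6. The assumption $\gamma\le\min\{1,c\Gamma\}$ gives
$$\tau\le c_0L(h),\qquad h^2\tau^2\le c\gamma,\qquad h\tau\le\sqrt c.\tag{10}$$

The symbol $G$ is Schwartz, so $\hat G$ is bounded on $D(\hat H)$ and $e^{\pm\tau\hat G}$ preserves this domain. Put $\tilde P=e^{\tau\hat G}Pe^{-\tau\hat G}$. Since $\tau[\hat G,\hat H]=ih\hat b$ exactly,
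$$e^{\tau\hat G}\hat He^{-\tau\hat G}=\hat H+ih\int_0^1e^{t\tau\hat G}\,\hat b\,e^{-t\tau\hat G}\,dt.$$
Applying Lemma 6 to $b$, $A$ and $V$ yields
$$\tilde P=\hat H+\delta\hat V+ih(\hat A+\hat b)+\gamma[\hat G,\hat V]+ih\tau\big[\hat G,\hat A+\tfrac12\hat b\big]+O\big((h+\delta)h^2\tau^2\big).$$
In particular,
$$\|\tilde P-\hat H\|\le C(h+\delta).\tag{11}$$

The operator $ih\tau[\hat G,\hat A+\frac12\hat b]$ is selfadjoint, and $[\hat G,\hat V]=ih\operatorname{Op}\{V,G\}+O(h^2)$. By (10),
$$h^{-1}(h+\delta)h^2\tau^2=h^2\tau^2+\gamma h\tau\le2\sqrt c\,\gamma.$$
Together with (9), these facts give
$$h^{-1}\operatorname{Im}\tilde P=(1-\gamma\theta)\hat A+\gamma\hat q+\mathcal R,\qquad\|\mathcal R\|\le\gamma\big(C\sqrt c+C'(h+\delta)\big).\tag{12}$$
Fix $c$ so that $C\sqrt c\le\epsilon/2$. This choice does not depend on $\gamma_0$. For small $\eta$ and $h_0$ we then have $\|\mathcal R\|\le\epsilon\gamma$.

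### Step 4. The lower bound

Let $u\in D(\hat H)$ with $\|u\|=1$, and put $\varrho=\|(\tilde P-\lambda)u\|$. Since $\hat H$ is selfadjoint, $\|(\hat H-\alpha)u\|\le\|(\hat H-\lambda)u\|$. So (11) gives
$$\|(\hat H-1)u\|\le\varrho+\eta+C(h+\delta).\tag{13}$$

Let $q_1=q-a_\theta-3\epsilon$. By (8), there is $\chi\in C_c^\infty(\mathbb R^{2d};[0,1])$, equal to $1$ near $\Sigma$, with $\chi q_1\geq0$ for all $\theta\in[1,\theta_0]$. Write
$$q_1=\chi q_1+r\,(H-1),\qquad r=\frac{(1-\chi)q_1}{H-1}.$$
The symbol $r$ and all its derivatives are $O((1+|z|)^{-2})$. Hence $\operatorname{Op}(r(H-1))=\hat r(\hat H-1)+O(h)$. Also $\operatorname{Op}(\chi q_1)\geq-C'h$. Therefore
$$\langle\hat qu,u\rangle\geq a_\theta+3\epsilon-C'h-C'\|(\hat H-1)u\|\geq a_\theta+2\epsilon-C'\varrho,$$
where the last step uses (13), after decreasing $\eta$ and $h_0$.

Combining this with (12) and (7), we obtain
$$\frac\varrho h\geq\frac1h\operatorname{Im}\langle(\tilde P-\lambda)u,u\rangle\geq(1-\gamma\theta)\mu_h+\gamma a_\theta-\beta+\epsilon\gamma-C'\varrho\geq\epsilon\gamma-C'\varrho.$$
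If $C'h_0\le1$, this gives $\varrho\geq\epsilon h\gamma/2$.

Since $\tilde P$ has compact resolvent, $\tilde P-\lambda$ is invertible, with inverse of norm at most $2/(\epsilon h\gamma)$. Undoing the conjugation costs a factor $e^{2\tau\|\hat G\|}\le e^{C\gamma/\delta}$. This proves Theorem 1. ∎

### Proof of Corollary 2

The flow $\phi^{\langle V\rangle}$ preserves $\Sigma$. By (WGC) and compactness, $\int_0^T\langle A\rangle\circ\phi_t^{\langle V\rangle}dt>0$ on all of $\Sigma$ for some $T$. Thus $A_*>0$. Take $a=A_*/2$, and let $c_1\le 1$ be the constant $c$ of Theorem 1. We prove the corollary with $c=ac_1/2$.

(i) By Fefferman–Phong, $\mu_h\geq-C_0h^2$. Assume $\delta\geq\max\{1/c_1,2C_0/a\}h^2$, and take $\gamma=\max\{\delta,2\beta/a\}$. For small $h$ we have $\gamma\le\min\{1,c_1\Gamma\}$, and
$$\gamma a+(1-\gamma)\mu_h\geq\gamma a-a\delta/2\geq\gamma a/2\geq\beta.$$
Theorem 1(a) now gives (1).

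(ii) Here $\mu_h\ge0$. Use Theorem 1(a) with $\gamma=\max\{\min(\delta,c_1\delta^2/h^2),\ \beta/a\}$.

(iii) Here $A_-\ge0$. Use Theorem 1(b) with $\gamma=\gamma_0=c_1\kappa$.

(iv) Use Theorem 1(a) with $\gamma=1$ and with $a<A_*$ arbitrary. ∎

## 4. Proof of Theorem 3

When $A$ and $V$ are invariant, we write
$$P=\hat H+ihQ,\qquad Q=\hat A-i\frac\delta h\hat V.\tag{14}$$
The operator $Q$ preserves each finite-dimensional eigenspace $\mathcal E_E=\ker(\hat H-E)$. An eigenvalue $\zeta$ of $Q|_{\mathcal E_E}$ gives the eigenvalue $E+ih\zeta$ of $P$, for which $\beta=\operatorname{Re}\zeta$.

### 4.1. A family of examples

Let $Z_j=x_j+i\xi_j$ and $H_j=|Z_j|^2/2$, so that $H=H_1+H_2$. For $z\ne0$ define invariant real functions $n_1,n_2,n_3$ by
$$n_1+in_2=\bar Z_1Z_2/H,\qquad n_3=(H_1-H_2)/H.$$
Then $n_1^2+n_2^2+n_3^2=1$, and $Hn_2$ is the angular momentum $\mathcal L=x_1\xi_2-x_2\xi_1$.

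Take a function $g\geq0$ with $g(1)=1$, and a function $\Phi>0$ on $[-1,1]$ with $\Phi(t)\geq\sqrt{1-t^2}$. They are specified below so that the following symbols lie in the required class:
$$A=g(H)\big(\Phi(n_3)-n_1\big)\geq0,\qquad V=g(H)\,n_2,\qquad W=g(H)(n_1+in_2).$$

On $\Sigma$, the flows of $V$ and $\mathcal L$ act in the same way on invariant functions. At time $\pi/2$, the flow of $\mathcal L$ maps $(Z_1,Z_2)$ to $(-Z_2,Z_1)$, so it changes the sign of $n_1$. On $\Sigma$ we have $n_1>0$ at every zero of $A$. Hence (WGC) holds.

Let $\kappa=\delta/h\in(0,1)$. The symbol of $Q$ is
$$g(H)\Phi(n_3)-\tfrac{1+\kappa}2W-\tfrac{1-\kappa}2\overline W.$$
The operator $\hat H_1$ preserves $\mathcal E_E$ and commutes with $\operatorname{Op}(g(H)\Phi(n_3))$. Since $\{H_1,W\}=iW$, we also have $[\hat H_1,\hat W]=h\hat W$. Choose $t$ with $e^t=\sqrt{(1-\kappa)/(1+\kappa)}$. Then, on $\mathcal E_E$,
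$$e^{t\hat H_1/h}\,Q\,e^{-t\hat H_1/h}=\hat A+\big(1-\sqrt{1-\kappa^2}\big)\operatorname{Op}(\operatorname{Re}W).$$
The right side is selfadjoint. So $P$ has an eigenvalue $E+ih\beta$ with
$$\beta\le\min\operatorname{Spec}(\hat A|_{\mathcal E_E})+C\delta^2/h^2.\tag{15}$$

We bound the first term using trial functions. Suppose that $\|u\|=1$ and that $u$ is microlocalized, modulo $O(h^\infty)$, in $\{|H-1|\le\epsilon/2\}$. By the functional calculus, $\|\mathbf 1_{\{|\hat H-1|>\epsilon\}}u\|=O(h^\infty)$. Decomposing $u$ into eigenspaces, we find an eigenvalue $E$ of $\hat H$ with
$$|E-1|\le\epsilon,\qquad\min\operatorname{Spec}(\hat A|_{\mathcal E_E})\le\langle\hat Au,u\rangle+O(h^\infty).\tag{16}$$
Below we bound $\langle\hat Au,u\rangle$ for each small $\epsilon$ and all $h\le h_0(\epsilon)$, with constants independent of $\epsilon$. Letting $\epsilon\to0$ slowly with $h$ then gives $\alpha_h=E\to1$.

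### 4.2. Proof of (a)

Choose $\Phi$ of Gevrey order $s$ with $\Phi(t)=\sqrt{1-t^2}$ for $|t|\le\frac12$. Choose $g$ of Gevrey order $s$, compactly supported in $(0,\infty)$, with $g(y)=y^{-K}$ near $y=1$. The constant $K$ is fixed below. Then $A,V\in\mathcal G^s$.

Write $x=r(\cos\vartheta,\sin\vartheta)$ and $y=r^2/2$. At $\xi=0$ we have $n_1=\sin2\vartheta$ and $n_3=\cos2\vartheta$. So, for $x$ in the convex sector $S=\{\pi/6<\vartheta<\pi/3\}$ and for small $\xi$,
$$A=g(H)\Big(\sqrt{n_1^2+n_2^2}-n_1\Big)=p(x)\mathcal L^2+O(|\xi|^3),$$
where
$$p=g(y)\,y^{-2}\sigma(\vartheta),\qquad\sigma(\vartheta)=\frac1{2\sin2\vartheta}.$$
Since $A\in\mathcal G^\infty$, Taylor's formula shows that $A=p\mathcal L^2+O(|\xi|^3)$ for all $x\in S$ and all $\xi$.

Let $u\in C_c^\infty(S)$ be independent of $h$. Its Wigner function $\mathcal W_u$, taken with Planck constant $1$, is Schwartz and supported in $S\times\mathbb R^2$. Hence
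$$\langle\hat Au,u\rangle=\int A(x,h\xi)\,\mathcal W_u(x,\xi)\,dx\,d\xi=h^2\langle\operatorname{Op}_1(p\mathcal L^2)u,u\rangle+O(h^3),$$
where $\operatorname{Op}_1$ is the Weyl quantization with $h=1$.

For symmetric coefficients $p_{ij}(x)$,
$$\operatorname{Op}_1\Big(\sum p_{ij}\xi_i\xi_j\Big)=-\sum\partial_i\,p_{ij}\,\partial_j-\frac14\sum(\partial_i\partial_jp_{ij}).$$
In our case $p_{ij}=p\,v_iv_j$ with $v=(-x_2,x_1)$. We have $v\cdot\nabla=\partial_\vartheta$, $\operatorname{div}v=0$ and $(v\cdot\nabla)v=-x$. Thus, for $y$ near $1$,
$$\sum\partial_i\partial_jp_{ij}=\partial_\vartheta^2p-r\partial_rp-2p=y^{-K-2}\big(\sigma''+(2K+2)\sigma\big).$$

Take $u=\psi(r)\chi(\vartheta)$ with $\psi,\chi$ real, $\chi\in C_c^\infty((\pi/6,\pi/3))$, and $\int\chi^2d\vartheta=\int\psi^2r\,dr=1$. Let $\psi$ be smooth and supported in $\{|y-1|\le\epsilon/2\}$. Then
$$\langle\operatorname{Op}_1(p\mathcal L^2)u,u\rangle=\int y^{-K-2}\psi^2\,r\,dr\cdot\int\Big(\sigma\chi'^2-\frac{\sigma''}4\chi^2-\frac{K+1}2\sigma\chi^2\Big)d\vartheta.$$
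Fix $\chi$, and then fix $K$ so large that the angular integral is at most $-4$. For all small $\epsilon$ the radial integral is at least $\frac12$. Therefore $\langle\hat Au,u\rangle\le-2h^2+O_\epsilon(h^3)$.

The function $u$ is microlocalized in $\operatorname{supp}u\times\{0\}$, so (15) and (16) prove (a).

### 4.3. Proof of (b)

Take
$$\Phi(t)=\sum_{j=0}^{m-1}\binom{1/2}j(-t^2)^j,\qquad g(y)=y^{2m}e^{1-y}.$$
All Taylor coefficients of $\sqrt{1-t^2}$ in the variable $t^2$, except the first, are negative. So $\Phi$ is admissible, and $\Phi(t)-\sqrt{1-t^2}=O(t^{2m})$. The symbols $A$ and $V$ are polynomials times $e^{-H}$, so they belong to $\mathcal G^1$.

Let $x_0=(1,1)$. Near $(x_0,0)\in\Sigma$ we have $A\le C(n_3^{2m}+n_2^2)$. As $A$ is bounded, it follows that
$$A(x,\xi)\le C\big(|x-x_0|^{2m}+|\xi|^2\big)\quad\text{on }\mathbb R^4.$$
Let $u=(\pi l^2)^{-1/2}e^{-|x-x_0|^2/(2l^2)}$ with $l=h^{1/(m+1)}$. Its semiclassical Wigner function is a Gaussian probability density centred at $(x_0,0)$, of width $l$ in $x$ and $h/l$ in $\xi$. Thus $u$ is microlocalized at $(x_0,0)$, and
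$$\langle\hat Au,u\rangle\le C(l^{2m}+h^2/l^2)=2Ch^{2m/(m+1)}.$$
Now (15) and (16) prove (b). ∎

## 5. Proof of Theorem 4

We keep the notation (14). By Fefferman–Phong, $\operatorname{Re}Q=\hat A\geq-C_0h^2$.

### 5.1. Proof of (a)

Suppose $A=0$ on the ball $B(z_0,r_0)$, where $z_0\in\Sigma$. Put $t_0=r_0/(2R)$ and $t_1=t_0/\delta$. Since $\delta\geq h^2$, we have $t_1\le t_0h^{-2}$, and $\|e^{-tQ}\|\le e^{C_0t_0}$ for $0\le t\le t_1$.

Let $\varphi$ be the normalized coherent state at $z_0$, and let $\varphi(t)=e^{it\delta\hat V/h}\varphi$. The flow of $V$ has speed less than $R$. So Egorov's theorem gives
$$(\partial_t+Q)\varphi(t)=\hat A\varphi(t)=O(h^\infty),\qquad0\le t\le t_1.$$
By Duhamel's formula, $\|e^{-t_1Q}\varphi\|=1+O(h^\infty)$.

Also $\|(\hat H-1)\varphi\|=O(h^{1/2})$, so the component of $\varphi$ in $\{|\hat H-1|>h^{1/3}\}$ tends to zero. Hence, for small $h$, there is an eigenspace $\mathcal E=\mathcal E_E$ with
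$$|E-1|\le h^{1/3},\qquad\|e^{-t_1Q}|_{\mathcal E}\|\geq\tfrac12.$$

Let $N=\sup_{\operatorname{Re}\zeta\le B}\|(Q|_{\mathcal E}-\zeta)^{-1}\|$. We claim that
$$N\geq\frac{t_0e^{-C_0t_0}}{6\delta}\,e^{t_0B/(3\delta)}.\tag{17}$$
We may assume $N<\infty$. Put $S=Q|_{\mathcal E}+C_0h^2$ and $B'=B+C_0h^2$. Then $e^{-tS}$ is a contraction semigroup, and $e^{-t(S-B')}$ decays exponentially as $t\to\infty$.

Let $\chi(t)$ equal $0$ for $t\le0$, equal $1$ for $t\geq t_1/3$, and be affine in between. For a unit vector $u\in\mathcal E$ set $w(t)=\chi(t)e^{-t(S-B')}u$. Then
$$(\partial_t+Q-B)w=\chi'(t)e^{-t(S-B')}u.$$
Plancherel's theorem gives
$$\|w\|_{L^2(\mathbb R;\mathcal E)}\le N(3/t_1)^{1/2}e^{B't_1/3}.$$
On the other hand, restricting to $[2t_1/3,t_1]$ and using the contraction property gives
$$\|w\|_{L^2(\mathbb R;\mathcal E)}\geq(t_1/3)^{1/2}e^{2B't_1/3}\|e^{-t_1S}u\|.$$
Since $\|e^{-t_1S}\|\geq\frac12e^{-C_0t_0}$, this proves (17).

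Consequently there are a unit vector $u\in\mathcal E$ and a number $\zeta$ with
$$\operatorname{Re}\zeta\le B,\qquad\|(Q-\zeta)u\|\le\varepsilon:=c^{-1}\delta e^{-cB/\delta},\tag{18}$$
where $c>0$ depends only on $A$ and $R$. We have $h|\zeta|\le h\|Q\|+h\varepsilon=O(h+\delta)$. So $\lambda=E+ih\zeta$ satisfies (a).

### 5.2. Proof of (b)

If $s<\infty$, put $\Lambda_n=Kh_n^{-1/s}$, with $K$ to be chosen. If $s=\infty$, put $\Lambda_n=\frac12\ell_n\log(1/h_n)$.

Let $\mathcal O_n$ be the set of $V\in\mathcal U$ such that, for $(h,\delta)=(h_n,\delta_n)$, some matrix $Q|_{\mathcal E_E}$ with $|E-1|\le h^{1/3}$ has an eigenvalue of real part less than $2\delta\Lambda_n$. This set is open, by continuity of the eigenvalues of a matrix. By Baire's theorem, it suffices to show that $\bigcup_{n\geq n_0}\mathcal O_n$ is dense in $\mathcal U$ for every $n_0$. Given $V\in\mathcal U$, we shall construct $k_n\to0$ in $X$ with $V+k_n\in\mathcal O_n$ for all large $n$. We drop the index $n$.

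**The perturbation.** Take $u,\zeta$ from (18), with $B=\delta\Lambda$. Put
$$\zeta'=\langle Qu,u\rangle,\qquad v=\frac h{i\delta}(Q-\zeta')u\in\mathcal E.$$
The vector $(Q-\zeta')u$ is the component of $(Q-\zeta)u$ orthogonal to $u$, and $|\zeta'-\zeta|\le\varepsilon$. So, for large $n$,
$$v\perp u,\qquad\|v\|\le c^{-1}he^{-c\Lambda},\qquad\operatorname{Re}\zeta'\le B+\varepsilon<2\delta\Lambda.\tag{19}$$
Define $\mathcal K=\langle\cdot,u\rangle v+\langle\cdot,v\rangle u$. This operator is selfadjoint and commutes with $\hat H$. Its Weyl symbol $k$ is therefore a real invariant Schwartz function. Since $\mathcal Ku=v$,
$$\Big(Q-i\frac\delta h\mathcal K\Big)u=\zeta'u.$$
Thus $\zeta'$ is an eigenvalue of the matrix associated with $V+k$. It remains to show that $k\to0$ in $X$.

**Its size.** The Weyl symbol of $\langle\cdot,f_2\rangle f_1$ is
$$\int f_1(x+y/2)\overline{f_2(x-y/2)}\,e^{-iy\cdot\xi/h}\,dy.$$
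By Cauchy–Schwarz, it is bounded by $2^d\|f_1\|\|f_2\|$.

Differentiating a symbol in a unit direction corresponds to applying $\frac ih[\hat l,\cdot]$, where $l$ is a real linear form of norm one. Write $\hat l$ in terms of creation and annihilation operators. It maps the spectral subspace $\{\hat H\le E'\}$ into $\{\hat H\le E'+h\max_i\omega_i\}$, with norm at most $C\sqrt{E'}$.

A $j$-fold commutator of $\mathcal K$ with such operators is a sum of $2^{j+1}$ operators of rank at most one, each containing $j$ factors $\hat l$. Hence
$$|k|_j\le C\|v\|\Big(\frac{C\sqrt{1+hj}}h\Big)^j\le C\|v\|\,\big(C_1\max\{h^{-1},j\}\big)^j,\tag{20}$$
with constants depending only on $d$ and $\omega$.

If $s=\infty$, then $\|v\|=O(h^\infty)$ by (19), because $\ell_n\to\infty$. So $k\to0$ in $X$.

If $1<s<\infty$, use the inequalities $y^j/j!^s\le\exp(sy^{1/s})$ and $j^j\le e^jj!$ in (20). They give
$$\|k\|_{\mathcal G^s_\rho}\le C_2\|v\|\exp(C_2h^{-1/s}),\qquad C_2=C_2(d,\omega,s,\rho).$$
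Choose $K=C_2/c$, which does not depend on $V$. Then (19) gives $\|k\|_{\mathcal G^s_\rho}=O(h)$. This proves (b), with $C=2K$.

### 5.3. Compatibility with (WGC)

Take $g$ and $V=g(H)n_2$ as in §4.2. Let $A=g(H)\psi(n_1)$, where $\psi\geq0$ has Gevrey order $s$ and vanishes exactly on $[\frac12,\infty)$. Then $A$ vanishes near a point of $\Sigma$. Condition (WGC) holds because $\phi^V_{\pi/2}$ changes the sign of $n_1$ on $\Sigma$.

Choose $\rho$ and $R$ so that $V\in\mathcal U$. By compactness of $\Sigma$ and continuous dependence of the flow on $V$, condition (WGC) holds on a neighbourhood of $V$ in $X$. ∎

## References

[A] V. Arnaiz, *Construction of quasimodes for non-selfadjoint operators via propagation of Hagedorn wave-packets*, J. Spectr. Theory 12 (2022), 745–812.

[AL] M. Asch and G. Lebeau, *The spectrum of the damped wave operator for a bounded domain in $\mathbb R^2$*, Experiment. Math. 12 (2003), 227–241.

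[AR] V. Arnaiz and G. Rivière, *Semiclassical asymptotics for nonselfadjoint harmonic oscillators*, Pure Appl. Anal. 2 (2020), 427–445. Theorem numbers refer to arXiv:1812.02022.

[DSZ] N. Dencker, J. Sjöstrand and M. Zworski, *Pseudospectra of semiclassical (pseudo-)differential operators*, Comm. Pure Appl. Math. 57 (2004), 384–415.

[HN] N. Hatano and D. R. Nelson, *Localization transitions in non-Hermitian quantum mechanics*, Phys. Rev. Lett. 77 (1996), 570–573.

[HS] B. Helffer and J. Sjöstrand, *From resolvent bounds to semigroup bounds*, arXiv:1001.4171.

[L] M. Léautaud, *Long time energy averages and a lower resolvent estimate for damped waves*, arXiv:2309.12709.

[S] J. Sjöstrand, *Asymptotic distribution of eigenfrequencies for damped wave equations*, Publ. RIMS 36 (2000), 573–611.

[X] H. Xiong, *Boundary spectral estimates for semiclassical Gevrey operators*, arXiv:2408.09098.

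[Z] M. Zworski, *Semiclassical Analysis*, Graduate Studies in Mathematics 138, AMS, 2012.
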